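\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\ma}{\mathsf a}
\newcommand{\mv}{\mathsf v}
\newcommand{\mm}{\mathsf m}
\newcommand{\mw}{\mathsf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\spt}{spt}

\title[Focal sets of constant mean curvature foliations]{\textbf{Focal sets of constant mean curvature foliations in Riemannian manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
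\begin{document}
\begin{abstract}
Ge and Tang proved that the focal varieties of an isoparametric function are minimal, and that they have constant principal curvatures when the level hypersurfaces do. We remove the assumption that the levels are parallel. If regular level sets of constant mean curvature collapse onto a nowhere dense closed set, then this set splits into strata of integer dimension. Each stratum is a stationary varifold of multiplicity one, and is a smooth minimal submanifold almost everywhere. No completeness, compactness or curvature bound is assumed. The theorem on constant principal curvatures extends to the regular part. Examples in Euclidean space show that singular points and strata of different dimensions do occur.
\end{abstract}
\maketitle

\section{Introduction}
Let $(N,g)$ be a smooth Riemannian manifold of dimension $n\ge2$. An \emph{isoparametric function} on $N$ is a non-constant smooth solution of a system
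\begin{equation}\label{iso}
|\nabla f|^2=b(f),\qquad \triangle f=a(f),
\end{equation}
with $b$ smooth and $a$ continuous. The first equation, \emph{transnormality}, makes the regular levels parallel, and the second then gives them constant mean curvature. When $N$ is complete, Wang \cite{Wa87} deduced from transnormality that the sets where $f$ is extremal, the \emph{focal varieties}, are smooth submanifolds, and that all other levels are regular tubes around them. Ge and Tang \cite{GT14} proved that the focal varieties are minimal, as Wang had stated; see also Ni \cite{Ni97}. They also proved that the focal varieties have constant principal curvatures if the tubes do. Ge \cite{Ge11} refined these results for higher order mean curvatures. All of these arguments concern tubes around a smooth submanifold.

In this paper we drop transnormality. A continuous function $f:N\to[0,\infty)$ will be called a \emph{CMC function} if its \emph{focal set} $Z=f^{-1}(0)$ is non-empty and nowhere dense, $f$ is smooth without critical points on $N\setminus Z$, and
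\begin{equation}\label{cmc}
\dv\nu=H(f)\quad\text{on }N\setminus Z,\qquad \nu=\nabla f/|\nabla f|,
\end{equation}
for some function $H$. Thus each level $M_t=f^{-1}(t)$, $t>0$, has constant mean curvature $H(t)$. The manifold need not be complete, and no regularity of $Z$ is assumed. An isoparametric function with minimum $0$ on a complete manifold is a CMC function on the complement of its maximum set.

We write $\Hs^d$ for Hausdorff measure, $\omega_k$ for the volume of the unit ball of $\R^k$, and $\Reg Z$ for the set of points near which $Z$ is a $C^2$ submanifold.

\begin{thm}\label{main}
Let $f$ be a CMC function with focal set $Z$. There are open sets $N=U_1\supset U_2\supset\dots\supset U_{n+1}=N\setminus Z$ such that the strata $Z_k=U_k\setminus U_{k+1}$ have the following properties.
\begin{itemize}
\item[(i)] $Z_k$ is the support of a stationary rectifiable $(n-k)$-varifold of multiplicity one in $U_k$. Outside a relatively closed $\Hs^{n-k}$-null set, $Z_k$ is a smooth minimal submanifold of codimension $k$.
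\item[(ii)] As $t\to0$, in the sense of Radon measures on $U_k$ (with $0^0=1$),
\[
H(t)^{k-1}\,\Hs^{n-1}\res M_t\ \longrightarrow\ k\omega_k(k-1)^{k-1}\,\Hs^{n-k}\res Z_k .
\]
\item[(iii)] Either $H$ is bounded near $0$ and $Z=Z_1$, or $H(t)\to+\infty$ and $Z_1=\emptyset$.
\end{itemize}
In particular, $\Reg Z$ is open and dense in $Z$ and is minimal. If $Z$ is a $C^2$ submanifold, it is a minimal submanifold.
\end{thm}

The closest earlier result for non-parallel hypersurfaces is due to Mazzeo and Pacard \cite[Theorem 6.1]{MP05}. They showed that a compact $C^2$ submanifold is minimal if it is a limit of constant mean curvature hypersurfaces which are suitably controlled normal graphs over its tubes. They conjectured the same for partial foliations whose leaves lie within distance $C/H$ of the submanifold and have curvature at most $CH$. For foliations without gaps, Theorem \ref{main} gives this conclusion with neither bound; it does not treat foliations with gaps. Arbitrary sequences behave differently. Property (ii) can fail for them (cf. \cite{MMP06}), and they can condense on a geodesic segment \cite{BM12}.

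The second theorem of Ge and Tang also holds without transnormality, and for one principal curvature at a time. Let $\kappa_1\le\dots\le\kappa_{n-1}$ be the eigenvalues of $A=\nabla\nu$ on $M_t$. For a unit normal vector $v$ at a point where $\Reg Z$ has dimension $d$, let $\tau_1(v)\le\dots\le\tau_d(v)$ be the principal curvatures in direction $v$, and put $\tau_i(v)=+\infty$ for $i>d$.

\begin{thm}\label{cpc}
Let $f$ be a CMC function. If $\kappa_i$ is a constant $\kappa_i(t)$ on each $M_t$, then $\tau_i(v)=\lim_{t\to0}\kappa_i(t)$ for every unit normal vector $v$ of $\Reg Z$. In particular, if every $M_t$ has constant principal curvatures, then $\Reg Z$ has pure dimension and its principal curvatures depend neither on the point nor on the unit normal. Hence it is austere.
\end{thm}

In view of Wang's theorem one would like $Z$ to be smooth everywhere in Theorem \ref{main}. This is false, and the division into strata cannot be avoided.

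\begin{prop}\label{example}
If $p,q$ are large and $|p-q|\le1$, there is a CMC function on $\R^p\times\R^q$ with $H(t)=1/t$ and $Z=(\R^p\times0)\cup(0\times\R^q)$.
\end{prop}

Our substitute for the power series of \cite{GT14} is the divergence-free stress tensor of a level, familiar from the balancing formula \cite{KKS89}. The passage from stress tensors to varifolds follows Ambrosio and Soner \cite{AS97}. We show that the tensor is almost nonnegative, and then bound its rank by applying Serre's determinant inequality \cite{Se18} to its projections. Projected stress tensors have also been used for Michael--Simon inequalities \cite{DP26,FT26}.

\section{The stress tensor of the level hypersurfaces}\label{sec2}
Throughout, $f$ is a CMC function and $D_t=\{f<t\}$. The positive constants $c,C$ are uniform on compact subsets of $N$. For compactly supported functions $\vp$ and vector fields $Y$, and $0<s<t$, the divergence theorem gives
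\begin{gather}
\int_{M_t}\vp-\int_{M_s}\vp=\int_{D_t\setminus D_s}\big(H(f)\vp+\langle\nu,\nabla\vp\rangle\big),\label{cal}\\
\int_{M_t}\dv_{M_t}Y=H(t)\int_{D_t}\dv Y.\label{var}
\end{gather}
The monotonicity formula \cite[\S17]{Si83} gives
\begin{equation}\label{mon}
\Hs^{n-1}(M_t\cap B_r(x))\ge cr^{n-1}\qquad(x\in M_t,\ r\le c,\ r|H(t)|\le1).
\end{equation}

\begin{lem}\label{dich}
Either $H$ is bounded near $0$, or $H'<0$ near $0$ and $H(t)\to+\infty$ as $t\to0$.
\end{lem}
\begin{proof}
Suppose that $H$ is unbounded. Fix a small ball $B_{3r}$ centered on $Z$, and $t_0>0$ such that $M_t$ meets $B_{r/2}$ for $0<t\le t_0$. Call $t$ a \emph{record} if $|H(t)|=\max_{[t,t_0]}|H|$. At a record with $|H(t)|$ large, (\ref{cal}) and (\ref{mon}) give
\[
\Hs^{n-1}(M_t\cap B_{2r})\le C|H(t)|,\qquad \Hs^{n-1}(M_t\cap B_r)\ge c|H(t)|^{1-n}.
\]
The positive function $u=1/|\nabla f|$ on $M_t$ satisfies $\triangle u+(|A|^2+\mathrm{Ric}(\nu,\nu))u=-H'(t)$. If $H'(t)\ge0$, then $M_t$ is therefore stable, so $cH(t)^2\int\zeta^2\le\int|\nabla\zeta|^2$ for compactly supported $\zeta$. Take $\zeta=\psi^n,\dots,\psi$ in turn, where $\psi$ is a cutoff between $B_r$ and $B_{2r}$. We get $\Hs^{n-1}(M_t\cap B_r)\le C|H(t)|^{1-2n}$, a contradiction.

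So there is $\Lambda>|H(t_0)|$ such that $H'<0$ at every record with $|H|\ge\Lambda$. Let $t_1<t_0$ be the largest number with $|H(t_1)|=\Lambda$. Then $H'(t_1)<0$, which forces $H(t_1)=+\Lambda$. A largest zero of $H'$ in $(0,t_1)$ would be a record with $H>\Lambda$. Hence $H'<0$ on $(0,t_1]$.
\end{proof}

For the rest of this section we assume the second alternative, and replace $N$ by $D_{t_1}$. Put $h=H(f)>0$, with $h=+\infty$ on $Z$. We label the levels by their mean curvature $\lambda$, which is always large:
\[
\Sigma_\lambda=\{h=\lambda\},\quad\Omega_\lambda=\{h>\lambda\},\quad
\ma_\lambda=\Hs^{n-1}\res\Sigma_\lambda,\quad\mv_\lambda=\Hs^n\res\Omega_\lambda .
\]
By (\ref{cal}), $h$ is integrable on $K\setminus Z$ for compact $K$, and $\ma_\lambda$ converges as $\lambda\to\infty$ to a Radon measure $\ma_\infty$ carried by $Z$. Dividing (\ref{var}) by $\lambda$ and passing to the limit, we get $\int_Z\dv Y=0$ for all $Y$. As $Z$ is nowhere dense, it has volume zero. Define
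\[
\mm_\lambda=\ma_\infty+(h-\lambda)_+\Hs^n,\qquad \mw_\lambda=\ma_\lambda+\lambda\mv_\lambda+\mm_\lambda .
\]
Then (\ref{cal}) yields
\begin{equation}\label{amv}
\ma_\lambda(\vp)=\mm_\lambda(\vp)+\lambda\mv_\lambda(\vp)+\mv_\lambda(\langle\nu,\nabla\vp\rangle),\qquad
\frac{d}{d\lambda}\mm_\lambda(\vp)=-\mv_\lambda(\vp).
\end{equation}
For $\vp\ge0$ it follows that
\begin{equation}\label{comp}
\lambda\mv_{2\lambda}\le\mm_\lambda,\qquad
\ma_{2\lambda}(\vp)\le3\mm_\lambda(\vp)+\lambda^{-1}\mm_\lambda(|\nabla\vp|).
\end{equation}
The next two lemmas show that $\cN(\lambda,E)=\lambda^{n-1}\mm_\lambda(E)$ behaves like a covering number at scale $1/\lambda$.

\begin{lem}\label{low}
For $\lambda$ large and $x\in\overline\Omega_{2\lambda}$ in a given compact set, $\cN(\lambda,B_{(n+2)/\lambda}(x))\ge c$. Hence any set $E$ of such points is covered by at most $C\cN(\lambda,E')$ balls of radius $1/\lambda$ centered in $E$, where $E'$ is the $(n+2)/\lambda$-neighborhood of $E$.
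\end{lem}
\begin{proof}
The distance $\rho$ from $x$ to $\Sigma_{2\lambda}$ tends to $0$ uniformly, because $Z$ is nowhere dense. If $\rho>0$, the ball $B_\rho(x)$ touches $\Sigma_{2\lambda}$ from inside, so $2\lambda\le n/\rho$. Apply (\ref{mon}) with $r=1/(2\lambda)$ at a nearest point $y$. Then use (\ref{comp}) with $\vp=1$ on $B_r(y)$, $\spt\vp\subset B_{2/\lambda}(y)$ and $|\nabla\vp|\le\lambda$. For the last assertion take a maximal $1/\lambda$-separated subset of $E$.
\end{proof}

\begin{lem}\label{square}
If $r\le R\le c$ and $\lambda r\ge C$, then
\[
\cN(\lambda^2r,B_R(x))\le C\,\cN(\lambda,B_{R+r}(x))^2 .
\]
\end{lem}
\begin{proof}
Let $\rho$ be the distance to a point $y$. Choose a smooth nonincreasing $\psi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $s\le r$ put
\[
\vp_s=\psi(\rho/s)^{4n+2},\qquad\chi_s=s\partial_s\vp_s\ge0,\qquad F(s,\ell)=\mm_\ell(\vp_s).
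\]
Formula (\ref{var}) with $Y=\vp_s\rho\nabla\rho$ gives
\[
(n-1-Cs^2)\ma_\ell(\vp_s)-\ma_\ell(\chi_s)\le(n+Cs^2)\ell\mv_\ell(\vp_s)-\ell\mv_\ell(\chi_s).
\]
We eliminate $\ma_\ell$ by (\ref{amv}). The gradient terms are at most $C\ell\mv_\ell(\psi^{4n}/\ell s)$. Put $\eta=1/(\lambda r)$ and assume $\ell s\ge\lambda r$. Distinguishing whether or not $\psi^4\ge1/\ell s$, we bound these terms by $C\eta^{1/2}\ell\mv_\ell(\vp_s)+C\eta\ell^{1-n}$. So, with $\delta=C(s^2+\eta^{1/2})$,
\[
(n-1-\delta)F\le s\partial_sF-(1+\delta)\ell\partial_\ell F+C\eta\ell^{1-n}.
\]
Follow the curve $s=re^{-\tau}$, $d\ell/d\tau=(1+\delta)\ell$, $\ell(0)=\lambda$, for $0\le\tau\le\log(\lambda r/2)$. Along it $Q=\ell^{n-1}F$ satisfies $Q'\le n\delta Q+C\eta$, and $\int\delta\,d\tau\le\log2$ if $r$ and $\eta$ are small. At the end $s=2/\lambda$ and $\lambda^2r/2\le\ell\le\lambda^2r$. Thus
\[
\cN(\lambda^2r,B_{1/\lambda}(y))\le C\big(\cN(\lambda,B_r(y))+1\big).
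\]
For $y\in\Omega_{2\lambda}$ the term $1$ is absorbed by Lemma \ref{low}. As $\mm_{\lambda^2r}$ is carried by $\Omega_{2\lambda}$, it remains to sum over the cover of $\Omega_{2\lambda}\cap B_R(x)$ given by that lemma.
\end{proof}

We now introduce the \emph{stress tensor}
\[
\cT_\lambda=(g^{-1}-\nu\otimes\nu)\,\ma_\lambda-\lambda g^{-1}\mv_\lambda .
\]
It is divergence-free by (\ref{var}). It has no pointwise sign, but embeddedness makes it almost nonnegative on average.

\begin{lem}\label{pos}
Let $W$ be a relatively compact coordinate ball with $\mv_\lambda(W)\le\Lambda/\lambda$. If $b=(b_{ij})$ is a nonnegative symmetric $C^1$ matrix field supported in a fixed compact subset of $W$, then for large $\lambda$
\[
\int b_{ij}\,d\cT_\lambda^{ij}\ge-C\lambda^{-1/(3n)}\|b\|_{C^1}\mw_\lambda(W).
\]
\end{lem}
\begin{proof}
Put $\sigma=\lambda^{-1/(3n)}$ and omit the index $\lambda$. Take a partition of unity at scale $\sigma$, and freeze and diagonalize $b$ on each piece. This reduces the lemma to the following claim, in affine coordinates with $g_{ij}(0)=\delta_{ij}$ and with Euclidean balls and dot products. Let $\xi$ be a unit vector, and let $\chi\in C_c^\infty(B_\sigma)$ satisfy $0\le\chi\le1$ and $|D\chi|\le C/\sigma$. Then there is a unit vector $e$ with $|e-\xi|\le\sigma$ and
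\begin{equation}\label{dir}
\lambda\mv(\chi)\le\ma\big(\chi(1-(\nu\cdot e)^2)\big)+C\sigma\mw(B_{3\sigma}).
\end{equation}

\emph{Choice of $e$.} Call $x\in B_{3\sigma}$ \emph{long} if one of the open segments from $x$ to $x\pm\sigma^2e$ lies in $\Omega$. For fixed $x$, the set of such $e$ has measure at most $C\sigma^{-2n}\mv(W)\le C\sigma^n$. The cap $|e-\xi|\le\sigma$ has measure at least $c\sigma^{n-1}$. By Fubini's theorem, for a set of $e$ of positive measure in the cap,
\begin{equation}\label{long}
\mw(\{\text{long points}\})\le C\sigma\mw(B_{3\sigma}).
\end{equation}
By Sard's theorem we may also assume that $S=\{x\in\Sigma:e\in T_x\Sigma\}$ is cut out transversally, and that $e$ is a regular value of $(x,x')\mapsto(x'-x)/|x'-x|$ on pairs of distinct points of $\Sigma$.

Write $x=(y,z)$ with $e=\partial_z$, and $\pi(x)=y$. The points where $\pi|_S$ is an immersion are folds of $\pi|_\Sigma$. The other points of $S$ have $\Hs^{n-2}$-null image, by the area formula. At two folds on the same vertical line the images of $S$ cross transversally, since $e$ is a regular value. Thus there is a compact $\Hs^{n-2}$-null set $\Gamma\subset\R^{n-1}$ such that, over each $y\notin\Gamma$, the set $S\cap\overline B_{3\sigma}$ is empty or is a single fold.

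\emph{A vector field on $\R^{n-1}$.} A \emph{chord} is a component $(u^-,u^+)$ of the intersection of $\Omega$ with a vertical line. Put $\zeta(s)=(1-s/\sigma)_+^2$ and $j=\sqrt{\det g}\,(\nu^1,\dots,\nu^{n-1})$, and define
\[
J(y)=\sum_{\text{chords over }y}U\,j(y,u^+),\qquad U=\int_{u^-}^{u^+}\chi(y,z)\zeta(u^+-z)\,dz .
\]
Only chords whose top lies in $B_{2\sigma}$ contribute, and $J$ is bounded with compact support. Over a regular value put $\alpha=Du^+$, $\beta=-Du^-$, $\ell=u^+-u^-$, and write $\langle\alpha\rangle=\sqrt{1+|\alpha|^2}$, $\hat\alpha=\alpha/\langle\alpha\rangle$. The mean curvature equation for a graph and differentiation of $U$ give
\begin{equation}\label{der}
\begin{gathered}
j(y,u^+)=-\hat\alpha+O(\sigma),\qquad
\dv_y\,[j(y,u^+(y))]=\lambda\sqrt{\det g}+O(\langle\alpha\rangle),\\
DU=\chi(y,u^+)\alpha+\chi(y,u^-)\zeta(\ell)\beta+O(\min\{\ell/\sigma,1\})\langle\alpha\rangle .
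\end{gathered}
\end{equation}
In particular the pointwise divergence of $J$ is integrable.

We claim that the jumps of $J$ add a nonnegative measure to its divergence. At a fold where a chord is born there is no jump. At any other fold, a chord $(z_0,z_2)$ splits at a height $z_1$. Let $\mathbf n$ be the unit normal of the fold image which points to the side where the chord is split. As a covector, $\mathbf n$ is an outward conormal of $\Omega$ at $(y,z_1)$. The jump of $J\cdot\mathbf n$ is
\[
\int_{z_0}^{z_1}\chi\,\big[\zeta(z_1-z)\,j(y,z_1)\cdot\mathbf n-\zeta(z_2-z)\,j(y,z_2)\cdot\mathbf n\big]\,dz .
\]
We have $j\cdot\mathbf n\le\sqrt{\det g}\,|\mathbf n|_g$, with equality at $(y,z_1)$. Hence $j(y,z_2)\cdot\mathbf n\le\exp(C(z_2-z_1))\,j(y,z_1)\cdot\mathbf n$. On the other hand $\zeta(z_2-z)\le\exp(-2(z_2-z_1)/\sigma)\,\zeta(z_1-z)$. So the jump is nonnegative for small $\sigma$. The set $\Gamma$ contributes nothing, because $J$ is bounded and $\Gamma$ can be cut off by functions whose gradients tend to $0$ in $L^1$. Therefore the pointwise divergence satisfies $\int\dv J\,dy\le0$.

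\emph{Conclusion.} Insert (\ref{der}) in this inequality. If $\ell>2\sigma^2$, all points and endpoints of the chord in $B_{3\sigma}$ are long, so these chords are controlled by (\ref{long}). On the other chords $\zeta=1+O(\sigma)$, and $\chi$ differs by $O(\sigma)$ from its value $\chi_*$ at the midpoint. We obtain
\[
\lambda\mv(\chi)\le\int\sum_{\ell\le2\sigma^2}\chi_*\,(\alpha+\beta)\cdot\hat\alpha\,dy+C\sigma\mw(B_{3\sigma}).
\]
Reversing $e$ gives the same inequality with $\hat\beta$ in place of $\hat\alpha$. Since $(\alpha-\beta)\cdot(\hat\alpha-\hat\beta)\ge0$, we have
\[
\tfrac12(\alpha+\beta)\cdot(\hat\alpha+\hat\beta)\le\alpha\cdot\hat\alpha+\beta\cdot\hat\beta .
\]
Finally $\alpha\cdot\hat\alpha\,dy=(1-(\nu\cdot e)^2+O(\sigma))\,d\ma$ on the upper sheets, and likewise for $\beta$ on the lower ones. Averaging the two inequalities proves (\ref{dir}).
\end{proof}

We can now prove the main estimate. We use Serre's inequality \cite[Theorem 2.3]{Se18}: a smooth, compactly supported, nonnegative symmetric $l\times l$ matrix field $P$ on $\R^l$ satisfies
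\begin{equation}\label{serre}
\|(\det P)^{1/l}\|_{L^{l/(l-1)}}\le C_l\|\mathrm{Div}\,P\|_{L^1},
\end{equation}
where $\mathrm{Div}$ is the row-wise divergence. For $l=1$ this is elementary.

\begin{prop}\label{key}
Let $2\le k\le n$, $0<\delta\le1$, $\gamma\ge k-2+\delta$ and $\eps=\delta/(3n^2(n+2))$. Suppose that $\mm_\lambda(W)\le\Lambda\lambda^{-\gamma}$ for all $\lambda\ge\Lambda$, where $W$ is a relatively compact coordinate ball. Then for $0\le\vp\in C_c^\infty(W)$,
\[
\frac{d}{d\lambda}\big(\lambda^{k-1}\mm_\lambda(\vp)\big)\le C\lambda^{k-2-\gamma-\eps}\qquad(\lambda\ge C).
\]
Here $C$ depends only on $n,\gamma,\Lambda,W,\vp$, on $C^2$ bounds for $g$ and $g^{-1}$, and on the constants of Lemma \ref{low}.
\end{prop}
\begin{proof}
Put $d=n-k$, $l=d+1$, $E=\lambda^{-\gamma}$ and $s=\lambda^{-1/(3n(n+2))}$. On a smaller ball $W'\supset\spt\vp$, (\ref{comp}) gives $\mw_\lambda(W')\le CE$ and $\mv_\lambda(W')\le C/\lambda$. Let $S$ and $m$ be the convolutions of $\vp\cT_\lambda$ and $\vp\mm_\lambda$ with a standard mollifier of radius $s$, whose $C^1$ norm is $O(s^{-n-1})$. By Lemma \ref{pos}, $S\ge-CsE\,\mathrm{Id}$. So, for a fixed cutoff $\chi$ equal to $1$ near $\spt\vp$,
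\[
P=S+CsE\chi\,\mathrm{Id}\ge0,\qquad\|\mathrm{Div}\,P\|_{L^1}\le CE,
\]
where the second bound comes from (\ref{var}). Since $\cT_\lambda\le g^{-1}(\ma_\lambda-\lambda\mv_\lambda)$, formula (\ref{amv}) also gives
\begin{equation}\label{upper}
P\le\big((1+Cs)m+CsE\big)g^{-1}.
\end{equation}

The field $S$ is supported in the closed $s$-neighborhood $F$ of $\overline\Omega_\lambda\cap\spt\vp$. As $\Omega_\lambda\subset\Omega_{2/s}$, Lemma \ref{low} covers $F$ by $Cs^{1-n+\gamma}$ balls of radius $Cs$. So its projection $F_I$ on any coordinate $l$-plane $\R^I$ has measure at most $Cs^\delta$. Let $P_{II}$ be the corresponding principal block of $P$, and let $P_I$ be its integral over the other variables. Then $\|\mathrm{Div}\,P_I\|_{L^1}\le CE$. The function $\det^{1/l}$ is concave and homogeneous, so H\"older's inequality and (\ref{serre}) give
\[
\int_F(\det P_{II})^{1/l}\le\int_{F_I}(\det P_I)^{1/l}\le Cs^{\delta/l}E .
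\]
The $l$-th largest eigenvalue $p_l$ of $P$ satisfies $p_l^{\,l}\le\sum_I\det P_{II}$. Hence $\int_Fp_l\le Cs^{\delta/l}E$. With respect to $g$, we bound the $d$ largest eigenvalues of $P$ by (\ref{upper}) and the others by $Cp_l$. Integration over $F$ gives
\[
(\tr_g\cT_\lambda)(\vp)\le d\cdot\mm_\lambda(\vp)+C\lambda^{-\eps}E .
\]
By (\ref{amv}) the left side is $(n-1)\mm_\lambda(\vp)-\lambda\mv_\lambda(\vp)+O(E/\lambda)$. Thus $(k-1)\mm_\lambda(\vp)-\lambda\mv_\lambda(\vp)\le C\lambda^{-\gamma-\eps}$, which is the assertion.
\end{proof}

\section{Proof of Theorems and singular examples}\label{sec3}
In this section we combine the preceding estimates with the following known results. Those on varifolds apply in $N$ through a local isometric embedding.
\begin{itemize}
\item[(A)] (Allard \cite{Al72}; see also \cite{Si83}.) Suppose that the density of a non-zero stationary varifold is locally bounded away from zero on its support. Then the varifold is rectifiable, and its support is a $C^1$ submanifold near some point. If the multiplicity is one almost everywhere, the support is a smooth minimal submanifold near every point of density one. Limits of integral varifolds with locally bounded masses and first variations are integral.
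\item[(W)] (White \cite{Wh09}.) For such a convergent sequence of integral varifolds, if the associated flat chains mod $2$ have no boundary, they converge to the chain associated with the limit.
\item[(DM)] (Delgadino and Maggi \cite{DM19}.) A set of finite perimeter and volume in $\R^k$, $k\ge2$, whose reduced boundary satisfies (\ref{var}) with constant $\lambda>0$, is a finite union of disjoint open balls of radius $(k-1)/\lambda$.
\end{itemize}

{\bf Proof of Theorem \ref{main}:}

Suppose first that $H$ is bounded near $0$, and put $U_k=N\setminus Z$ for $k\ge2$. By (\ref{cal}) the area measures of $M_t$ converge to a measure $\mu$ on $Z$. Every $x\in Z$ is a limit of points of $M_t$, so (\ref{mon}) gives $\mu(B_r(x))\ge cr^{n-1}$. Thus $\spt\mu=Z$, the set $Z$ has volume zero, and the volume of $D_t$ tends to $0$ locally. By (\ref{var}), (A) and (W), $\mu$ is the weight of a stationary integral varifold whose multiplicity $\theta$ is even almost everywhere.

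As a distribution, $\dv\nu=\mu+H(f)\Hs^n$. Hence $\mu(\vp)\le\int(|\nabla\vp|+C\vp)$ for $\vp\ge0$. Blowing up at a point with a tangent plane $L$, we get $\theta\int_L\vp\le\int_{\R^n}|\nabla\vp|$, and so $\theta\le2$. Therefore $\mu=2\Hs^{n-1}\res Z$, and (i)--(iii) follow from (A).

By Lemma \ref{dich} we may now assume $H\to+\infty$. Let $U_k$ be the set of points with a neighborhood $W$ such that $\mm_\lambda(W)=O(\lambda^{1-k})$. Then $U_1=N$ because $\mm_\lambda$ decreases, and $U_{n+1}=N\setminus Z$ by Lemma \ref{low}. We write $d=n-k$.

\emph{Step 1. If $2\le k\le n+1$, $W$ is open and $\mm_\lambda(W)=O(\lambda^{-\gamma})$ with $\gamma>k-2$, then $W\subset U_k$.}
For $k=n+1$ this is Lemma \ref{low}. For $k\le n$, integration of Proposition \ref{key} improves $\gamma$ to $\min\{\gamma+\eps/2,k-1\}$ on compact subsets of $W$. We can repeat this with the same $\eps$, and we reach $k-1$ in finitely many steps.

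\emph{Step 2. The limit varifold.}
Let $1\le k\le n$ and $0\le\vp\in C_c^\infty(U_k)$. Proposition \ref{key} with $\gamma=k-1$ gives
\begin{equation}\label{alm}
\ell^{k-1}\mm_\ell(\vp)\le\lambda^{k-1}\mm_\lambda(\vp)+C\lambda^{-\eps}\qquad(\ell\ge\lambda\ge C);
\end{equation}
for $k=1$ this is trivial. So $\lambda^{k-1}\mm_\lambda$ converges to a Radon measure $\mu$ on $U_k$, which vanishes on $U_{k+1}$. The function $\mm_\lambda(\vp)$ is convex in $\lambda$. Comparing its derivative with difference quotients, and then using (\ref{amv}), we find
\begin{equation}\label{lims}
\lambda^k\mv_\lambda\to(k-1)\mu,\qquad\lambda^{k-1}\ma_\lambda\to k\mu .
\end{equation}
Let $\cT$ be a subsequential limit of $\lambda^{k-1}\cT_\lambda$. It is divergence-free, and Lemma \ref{pos} and (\ref{lims}) give
\[
0\le\cT\le g^{-1}\mu,\qquad\tr_g\cT=(n-k)\mu .
\]
A symmetric endomorphism with eigenvalues in $[0,1]$ and trace $d$ is a convex combination of orthogonal projections of rank $d$, and the combination can be chosen measurably. This defines a stationary $d$-varifold $V$ in $U_k$ with weight $\mu$.

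\emph{Step 3. For $x\in Z_k$ and small $R$ we have $\mu(\overline B_R(x))\ge cR^d$.}
Suppose that this fails for a small $c$, with $\overline B_R(x)\subset U_k$. Take $\lambda_0$ large and put
\[
r_i=2^{-i-2}R,\quad R_i=\tfrac R2+2r_i,\quad\lambda_{i+1}=\lambda_i^2r_i,\quad
\delta_i=(\lambda_ir_i)^{-d}\cN(\lambda_i,B_{R_i}(x)).
\]
Since $\lambda_{i+1}r_{i+1}=(\lambda_ir_i)^2/2$, Lemma \ref{square} gives $\delta_{i+1}\le C_1\delta_i^2$, with $C_1$ locally uniform in $x$ and independent of $R$. Also $\delta_0\le4^dc$. If $4^dcC_1\le\frac12$, we get $C_1\delta_i\le2^{-2^i}$. As $\lambda_{i+1}\le\lambda_i^2$, it follows that
\[
\lambda_i^{k-1}\mm_{\lambda_i}(B_{R/2}(x))\le C\lambda_i^{-\eps'}
\]
for some $\eps'>0$. Applying (\ref{alm}) on each interval $[\lambda_i,\lambda_{i+1}]$, we see that $\mm_\lambda=O(\lambda^{-\gamma})$ near $x$ for some $\gamma>k-1$. By Step 1, $x\in U_{k+1}$, a contradiction.

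By (A), $V$ is rectifiable with support $Z_k$, and $\mu=\theta\Hs^d\res Z_k$ with $\theta>0$. (For $d=0$ this is immediate.) In particular $\cT$ is $\mu$ times the projection on the tangent plane of $V$. Hence $\lambda^{k-1}\nu\otimes\nu\,\ma_\lambda$ converges to $\mu$ times the normal projection.

\emph{Step 4. $Z_1$ is empty.}
Otherwise, by (A), $Z$ contains in some coordinates a $C^1$ graph $z=u(y)$, $|y|\le r$, with $|u|\le r/4$. For $s\le r/2$ consider the sets $K_s=\{u(y)\le z\le s-|y|^2/r\}$. They avoid $|y|=r$ and are empty for $s<-r/4$. Since $Z$ is nowhere dense, $K_{r/2}\not\subset\Omega_\lambda$ for large $\lambda$, while the graph lies in $\Omega_\lambda$. So one of the paraboloids touches $\Sigma_\lambda$ from inside. This gives $\lambda\le C/r$, which is absurd.

\emph{Step 5. For $k\ge2$ we have $\theta=\theta_k:=\omega_k(k-1)^{k-1}$ almost everywhere.}
Consider compact sets $G\subset Z_k$ with $\Hs^d(G)>0$ and the following properties: $G$ lies in a $d$-dimensional $C^1$ submanifold with tangent planes $L_x$, the function $\theta|_G$ is continuous, and the blow-ups of $\mu$ at $x$ converge to $\theta(x)\Hs^d\res L_x$ uniformly for $x\in G$. By the theorems of Lusin and Egorov, every Borel subset of $Z_k$ of positive measure contains such a $G$. So it suffices to prove
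\begin{equation}\label{minmax}
\min_G\theta\le\theta_k\le\max_G\theta .
\end{equation}

We first choose a blow-up sequence. Extend the projections on the $L_x$ to a continuous endomorphism field $\Pi$ near $G$. Fix $0<\delta<1$ and a large integer $K$. For $x\in G$ and small $r$, let a tilde denote the objects of Section \ref{sec2} for the metric $r^{-2}g$, with balls centered at $x$. Thus
\[
\lambda^{k-1}\tilde\mm_\lambda(B_R)=r^{-d}(\lambda/r)^{k-1}\mm_{\lambda/r}(B_{Rr}(x)).
\]
A ball of radius $\rho$ meets $G$ in measure at most $C\rho^d$, and at most $(\omega_d+o(1))\rho^d$ as $\rho\to0$. Fubini's theorem therefore gives the following bounds for averages over $x\in G$ as $r\to0$.
\begin{itemize}
\item By the definition of $U_k$, the average of $\sum(ij)^{-2}2^{-id}2^{j(k-1)}\tilde\mm_{2^j}(B_{2^i})$ is bounded. The sum is over $i,j\ge1$ with $2^ir\le c$.
\item By (\ref{lims}), the average of $K^{k-1}\tilde\ma_K(B_1)$ is at most $k\omega_d\max_G\theta+o(1)$.
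\item For fixed $\lambda,R$, the average of $\int_{B_R}|\Pi\nu|^2d\tilde\ma_\lambda$ tends to $0$. Indeed, by Step 3, the limit of $\ell^{k-1}|\Pi\nu|^2\ma_\ell$ gives no mass to $G$.
\end{itemize}
By Chebyshev's inequality and a diagonal choice, there is a sequence with $r\to0$ and centers tending to some $x\in G$, along which
\begin{gather}
\lambda^{k-1}\tilde\mm_\lambda(B_R)\le CR^d(\log R\,\log\lambda)^2\qquad(\lambda\ge2,\ 2\le R\le c/r),\label{growth}\\
K^{k-1}\tilde\ma_K(B_1)\le(1+\delta)k\omega_d\max_G\theta,\label{mean}
\end{gather}
and $\int_{B_R}|\Pi\nu|^2d\tilde\ma_\lambda\to0$ for all $R$ and all rational $\lambda\ge K$.

Next we identify the limit. In normal coordinates, along a subsequence, $\tilde\Omega_\lambda$ converges in $L^1_{loc}(\R^n)$ to a set $E_\lambda$ for each rational $\lambda\ge K$, and $\tilde\nu$ converges weakly to a field $X$ with $|X|\le1$. Since $k\ge2$, we have $\ma_\infty=0$ on $U_k$, and $\dv\tilde\nu=\tilde h$ is bounded in $L^{3/2}_{loc}$ by (\ref{comp}) and (\ref{growth}). So $0\le\dv X\in L^{3/2}_{loc}$, and for $\vp\ge0$ formula (\ref{amv}) gives
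\[
\lim\tilde\ma_\lambda(\vp)=\int_{E_\lambda}\dv(\vp X)\le\int\vp\,|D1_{E_\lambda}| .
\]
By lower semicontinuity equality holds. This has two consequences. First, as $\dv X\ge0$, adding a bounded set to $E_\lambda$ cannot decrease its perimeter. Second, by Reshetnyak's continuity theorem, $E_\lambda$ satisfies (\ref{var}) with constant $\lambda$, and its normal is orthogonal to $L=L_x$. Thus $E_\lambda=L\times E'_\lambda$, where $E'_\lambda\subset\R^k$ also satisfies (\ref{var}).

By (\ref{comp}) and (\ref{growth}), the perimeter and volume of $E'_\lambda$ in $B_R$ are $O(\log^2R)$. By the monotonicity formula there are then arbitrarily large annuli which $E'_\lambda$ does not meet. So (DM) shows that $E'_\lambda$ is a locally finite union of disjoint balls of radius $(k-1)/\lambda$. No two of them touch. Otherwise we could fill the cusp between them up to distance $s$ from the contact point, over a unit ball of $L$. This would remove perimeter at least $cs^{k-1}$ and add only $O(s^k)$.

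Fix a ball $D$ of $E'_K$, and let $q(\lambda)$ be the number of balls of $E'_\lambda\subset E'_K$ inside $D$. For one such ball, perimeter minus $\lambda$ times volume equals $\theta_k\lambda^{1-k}$. By (\ref{amv}), $|\tilde\mm_\lambda(\vp)-\tilde\mm_\ell(\vp)|\le|\lambda-\ell|\tilde\mv_K(\vp)$ for $\vp\ge0$. Pass to the limit with $\vp(y,z)=\vp_1(y/R)\vp_2(z)$, where $\vp_2$ is $1$ near $\overline D$ and $0$ near the other balls. Dividing by $R^d$ and letting $R\to\infty$ removes the gradient term in (\ref{amv}), and gives
\[
\theta_k\,|q(\lambda)\lambda^{1-k}-q(\ell)\ell^{1-k}|\le|\lambda-\ell|\,\Hs^k(D).
\]
So the integer $q(\lambda)$ is constant, equal to $q(K)=1$. As $\lambda\to\infty$, the balls therefore shrink to a discrete set $S$, with one point in the closure of each ball of $E'_K$.

By (\ref{growth}), Proposition \ref{key} applies uniformly along our sequence, with its $\delta$ equal to $\frac12$ and $\gamma=k-1-\eps/2$; note that Lemma \ref{low} is scale invariant. Integration gives $\tilde\mu(\vp)\le\lambda^{k-1}\tilde\mm_\lambda(\vp)+C\lambda^{-\eps/2}$. Letting $r\to0$ and then $\lambda\to\infty$, we obtain
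\[
\theta(x)\,\Hs^d\res L\le\theta_k\,\Hs^d\res(L\times S).
\]
Hence $\theta(x)\le\theta_k$ and $0\in S$. So $0$ lies in the closure of a ball of $E'_K$, and (\ref{mean}) yields
\[
\theta_k\big(1-4(k-1)^2/K^2\big)^{d/2}\le(1+\delta)\max_G\theta .
\]
As $K$ and $\delta$ are arbitrary, (\ref{minmax}) follows.

Steps 2--5 and (A) prove (i)--(iii). Finally, in either case of Lemma \ref{dich}, let $O\subset Z$ be non-empty and relatively open, and let $k$ be largest with $O\cap U_k\ne\emptyset$. Then $O\cap U_k$ is open in $Z$ and lies in $Z_k$. By (i) it contains points near which $Z$ is a smooth minimal submanifold. Such points are thus dense in $Z$, and by continuity the mean curvature vanishes on all of $\Reg Z$. \hfill$\Box$

\begin{rem}
For $N$ open in $\R^n$, the bound for stationary integral varifolds announced in \cite{Op26} would show that the exceptional set in (i) has dimension at most $n-k-1$. We have not used it.
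\end{rem}

{\bf Proof of Theorem \ref{cpc}:}

Let $v$ be a unit normal at $p\in\Reg Z$. We sign the shape operator $T$ in direction $v$ like $A$, so that $\langle TX,X\rangle=-\langle\mathrm{II}(X,X),v\rangle$. If a function $G$ has $\nabla G(p)=-v$, then $\Hess(G|_Z)=\Hess G+T$ on $T_pZ$. Likewise,
\begin{equation}\label{hess}
\Hess(G|_{M_t})=\Hess G+|\nabla G|A\quad\text{wherever }\nabla G=-|\nabla G|\nu .
\end{equation}

For small $\delta>0$ choose $G$ with $\nabla G(p)=-v$ and $\Hess G(p)=(\delta-T)\oplus(-1/\delta)$ on $T_pZ\oplus(T_pZ)^\perp$. Then $p$ is a strict local minimum of $G|_Z$. So $G|_{\overline D_t}$ has local minima $x_t\to p$. They lie on $M_t$, and the form (\ref{hess}) is nonnegative there. Letting $t\to0$ and then $\delta\to0$, we get $\liminf\kappa_i(t)\ge\tau_i(v)$, also when $\tau_i(v)=+\infty$.

Suppose now that $\kappa_i(t)\ge\beta+\delta$ along a sequence $t\to0$, where $\delta>0$ and $\beta>\tau_i(v)$ is not an eigenvalue of $T$. In normal coordinates on a small ball $B_r(p)$ put
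\[
G(x)=-\langle x,v\rangle-\tfrac\beta2|x|^2+\psi(|x|^2),
\]
where $\psi$ is smooth and convex, vanishes near $0$, and tends to $+\infty$ at $r^2$. The sublevel sets of $G$ are compact, and $p$ is a nondegenerate critical point of $G|_Z$ of some index $j\ge i$. For small $r$,
\[
\Hess G\ge(\psi'-\beta-\delta/4)\,g,\qquad\big||\nabla G|-1\big|\le Cr(1+\psi').
\]
So every critical point of $G$ is a nondegenerate minimum. Moreover (\ref{hess}) is positive definite on the span of the principal directions of $\kappa_i,\dots,\kappa_{n-1}$.

These properties persist on $\{G\le1\}$ under $C^2$-small perturbations. We may thus assume that $G$ is a Morse function on $Z$ and on each manifold with boundary $\overline D_t$ of our sequence. We may also assume that there are common regular values $s_1<s_2<1$ between which $G|_Z$ has exactly one critical point, of index $j$. In Morse theory with boundary, cells are attached only at interior critical points and at boundary critical points with inward gradient. Hence the pair $(\{G\le s_2\}\cap\overline D_t,\{G\le s_1\}\cap\overline D_t)$ has no cohomology in degrees $\ge i$. By continuity of \v Cech cohomology the same holds with $Z=\bigcap\overline D_t$ in place of $\overline D_t$. This contradicts $j\ge i$. Thus $\limsup\kappa_i(t)\le\tau_i(v)$.

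If all $\kappa_i$ are constant on the levels, the dimension of $\Reg Z$ is the number of finite limits. Comparing $v$ with $-v$ shows that the principal curvatures are symmetric about $0$, which is austerity. \hfill$\Box$

\medskip
The examples are dilates of one $O(p)\times O(q)$-invariant hypersurface of the kind studied by Hsiang \cite{Hs82}. What has to be shown is that it can be chosen star-shaped.

{\bf Proof of Proposition \ref{example}:}

Let $x,y$ be the norms in the two factors, and put $a=p-1$, $b=q-1$. Consider the profile curve in the $(x,y)$-quadrant of the hypersurface of mean curvature $1$ which passes through $(a,b)$ with normal $(1,1)/\sqrt2$. Write its right half as $y=b(1+w(s))$, with $s=x/b\ge s_0=a/b$. Put $u=w'$ and $\eps=1/b$, so that $|s_0-1|\le\eps$. The mean curvature equation becomes
\[
\eps u'=-\frac{\beta u}{s}-\gamma w,\qquad
\beta=(1+u^2)\Big(s_0+\frac{su}{1+\sqrt{1+u^2}}\Big),\qquad\gamma=\frac{1+u^2}{1+w},
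\]
with $w(s_0)=0$ and $u(s_0)=-1$.

On $[s_0,2]$, as long as $|u|\le1$ and $|w|\le\frac12$, we have $\beta\ge\frac1{10}$ and $0<\gamma\le4$ for small $\eps$. With $\bar w(s)=\max_{[s_0,s]}|w|$, variation of constants gives
\[
-e^{-(s-s_0)/(20\eps)}-80\bar w\le u\le80\bar w .
\]
Gronwall's inequality yields $\bar w\le C\eps$. Also $u'>0$ wherever $u=-1$. So the bounds persist up to $s=2$, we have $u\le C\eps$ on $[s_0,2]$, and $|u(2)|+|w(2)|\le C\eps$.

For $s\ge2$, suppose that $s(|u|+|w|)\le\delta$, where $\delta$ is small and fixed. Then $\beta=1+O(\delta+\eps)$ and $\gamma=1+O(\delta/s)$. The function $Q=\eps u^2+w^2+4\eps uw/s$ is comparable to $\eps u^2+w^2$, and
\[
sQ'+2Q=-2u^2-\frac{4uw}{s}-2w^2+O(\delta+\eps)(u^2+w^2)\le0 .
\]
So $s^2Q\le C\eps^2$, and $s(|u|+|w|)\le C\sqrt\eps<\delta$. By continuity this holds for all $s\ge2$.

Thus the right half exists for all $x\ge a$, stays at bounded height, and satisfies $y-x\,dy/dx=b(1+w-su)>0$. The other half is treated by exchanging the factors. The profile is therefore a smooth radial graph over the open quarter circle, with radius tending to infinity at both ends. Let $f$ be homogeneous of degree one, equal to $1$ on this hypersurface and to $0$ where $xy=0$. Then $f$ is a CMC function with $H(t)=1/t$ and the stated focal set. \hfill$\Box$

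\end{document}
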